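\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathscr B}
\newcommand{\wK}{\widetilde K}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical values for toral maps with a round hole]{Critical values for expanding maps of the torus with a round hole}
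\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B10, 28A78; Secondary: 37B40, 37D20, 28A80}
\keywords{Open dynamical system, survivor set, critical value, Devil's staircase, bifurcation set, pinned distance set}

\begin{abstract}
Let $T$ be an expanding endomorphism of the $d$-dimensional torus, and let $K(z,t)$ be the set of points whose orbit avoids the open ball with center $z$ and radius $t$. For $d=1$ such survivor sets are understood through kneading theory, which is not available for $d\ge2$. We prove three theorems that hold in every dimension and for holes of every size. (i) The topological entropy of $K(z,t)$ is continuous in $(z,t)$; this fails for holes with flat sides. Now let $T(x)=bx$ and $\eta(z,t)=\dim_HK(z,t)$. (ii) Outside a closed set of centers of Hausdorff dimension $d-1$, the critical radius $\tau(z)$ at which $\eta$ reaches zero is locally the distance from $z$ to a rational point. (iii) For every center $z$, the set of radii at which $\eta$ is not locally constant has local dimension $\min\{1,\eta\}$, and $\eta$ is a Devil's staircase precisely in the range where $\eta\le1$. In particular, the staircase found by Urba\'nski on the circle breaks down on every torus of dimension at least two.
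\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An open dynamical system, in the sense of Pianigiani and Yorke \cite{PY}, is a map together with a hole through which orbits escape. The points that never escape form the \emph{survivor set}, and the basic problem is to describe how this set shrinks as the hole grows.

In dimension one there is a detailed answer. For the doubling map with the hole $(0,t)$, Urba\'nski \cite{U86,U87} proved that the dimension of the survivor set is a Devil's staircase in $t$: it is continuous, monotone, and locally constant almost everywhere. He also proved that the bifurcation parameters beyond $t$ form a set of the same dimension as the survivor set at $t$. Carminati and Tiozzo \cite{CT} found the local H\"older exponent of the staircase. Kalle, Kong, Langeveld and Li \cite{KKLL} obtained the staircase for $\beta$-transformations, and Allaart and Kong \cite{AK-plateaus} established the dimension identity there. The \emph{critical value} at which the dimension drops to zero was determined by Glendinning and Sidorov \cite{GS} for the doubling map with an arbitrary interval removed, and by Allaart and Kong \cite{AK,AK-general} for $\beta$-transformations with a hole at $0$. The qualitative conclusion of \cite{AK} is that the critical value is given by analytic formulas, indexed by eventually periodic sequences, outside a closed set of parameters of dimension zero. See \cite{LS,LL} for Lorenz maps and the Gauss map.

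All of this depends on the order of the real line. The boundary of the hole consists of two points, so the survivor set is cut out by lexicographic inequalities. In higher dimensions the boundary of the hole can meet the survivor set in a set of positive dimension, and much less is known. Small holes can be treated by perturbation theory \cite{FP,PU,DW}. Generic holes, in several senses, give subshifts of finite type \cite{BKT}. For Anosov diffeomorphisms, Demers and Wright \cite{DW} showed that along certain families of holes the escape rate is a Devil's staircase which may have jumps. Critical holes for particular planar systems are studied in \cite{CHS,KL}.

The purpose of this paper is to settle the three questions above (continuity, the critical value and the bifurcation set) for round holes on tori of any dimension. Let $A$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than one, and let $T(x)=Ax$ on $\T^d=\R^d/\Z^d$. For $z\in\R^d$ and $t\ge0$ put
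\[
K(z,t):=\{x\in\T^d:\ \dist(T^nx,z)\ge t\ \ \forall n\ge0\},
\]
where $\dist$ is the Euclidean distance on the torus. Let $h(z,t)$ be the topological entropy of $T$ on $K(z,t)$. The empty set is given entropy and dimension zero.

\begin{main}\label{main:continuity}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The function $h$ is continuous on $\R^d\times[0,\f)$.
\item If $h(z,t)>0$, then the escape rate of Lebesgue measure exists, and
\[
\lim_{n\to\f}-\frac1n\log\operatorname{Leb}\{x:\dist(T^jx,z)\ge t\ \text{ for }0\le j<n\}=\log|\det A|-h(z,t).
\]
\end{enumerate}
\end{main}

The shape of the hole matters here.

\begin{example}\label{ex:flat}
Let $T(x)=2x$ on $\T^2$, and remove the strip $\{x:\dist(x_1,0)<t\}$. For $t=1/3$ the survivor set is $\{1/3,2/3\}\times\T$, which has entropy $\log2$. For $t>1/3$ it is empty.
\end{example}

For the remaining results we take $T(x)=bx$ with an integer $b\ge2$. Then
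\begin{equation}\label{eq:dim}
\eta(z,t):=\dim_HK(z,t)=\dim_BK(z,t)=\frac{h(z,t)}{\log b},
\end{equation}
as for every closed invariant set (cf.~\cite{F,KP}). By Theorem \ref{main:continuity}, $\eta(z,\cdot)$ decreases continuously from $d$ to $0$. So the critical value
\[
\tau(z):=\min\{t\ge0:\eta(z,t)=0\}
\]
is well defined and positive. It is clearly $\Z^d$-periodic and $1$-Lipschitz. Our second result is the counterpart of the structure theorem of \cite{AK}.

\begin{main}\label{main:critical}
There is an open set $O\subset\R^d$ with $\dim_H(\R^d\setminus O)=d-1$ such that for each connected component $U$ of $O$ there is a point $p\in\Q^d$ with
\[
\tau(z)=|z-p|\qquad\text{for all }z\in U.
\]
In particular, $\tau$ is real-analytic on an open set of full measure.
\end{main}

Next, define the \emph{bifurcation set}
\[
\BB_z:=\{t>0:\ \eta(z,\cdot)\text{ is not constant on any neighborhood of }t\}.
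\]

\begin{main}\label{main:bifurcation}
Let $z\in\R^d$, and let $0\le t_1<t_2$ satisfy $\eta(z,t_1)>\eta(z,t_2)$. Then
\[
\dim_H\big(\BB_z\cap[t_1,t_2]\big)=\min\{1,\eta(z,t_1)\}.
\]
Moreover, $\BB_z\cap[t_1,t_2]$ has positive Lebesgue measure if and only if $\eta(z,t_1)>1$.
\end{main}

Thus for $d\ge2$ every center has a second critical radius, the least $t$ with $\eta(z,t)=1$. Beyond this radius $\eta(z,\cdot)$ is a Devil's staircase. Before it, $\eta(z,\cdot)$ is not a Devil's staircase on any interval.

\begin{remark}
The closest results that we know of in higher dimensions concern Markov and Lagrange spectra. Moreira \cite{M18} proved continuity and a formula of the shape $\min\{1,\cdot\}$ for the classical spectra. For horseshoes on surfaces, continuity was obtained in \cite{CMM}, a transition at dimension one in \cite{LM}, and periodicity of the minimum in \cite{M20}. The theorems on horseshoes hold for generic maps and generic height functions. In Theorems \ref{main:continuity} and \ref{main:bifurcation} the map is fixed, the dimension is arbitrary, and no ball is excluded. The curvature of the hole takes the place of genericity.
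\end{remark}

\begin{remark}
Unlike \cite{GS,AK}, we do not give a combinatorial list of the points $p$ in Theorem \ref{main:critical}. We also do not know whether $\eta(z,\cdot)$ is absolutely continuous in the range where it exceeds one.
\end{remark}

The paper is arranged as follows. Section \ref{sec:coding} sets up the symbolic coding. In Section \ref{sec:continuity} we show that a sphere meets only an exponentially small proportion of the cylinders of a subshift of positive entropy, because a sphere in $\R^d$ contains no parallelepiped with $d+1$ edge directions. This yields Theorem \ref{main:continuity}. Theorem \ref{main:critical} is proved in Section \ref{sec:critical}. In Section \ref{sec:distance} we determine the size of the pinned distance sets of certain self-similar sets, for every pin. We use this in Section \ref{sec:bifurcation} to prove Theorem \ref{main:bifurcation}.

\section{Survivor sets and their coding}\label{sec:coding}

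We begin with three elementary facts.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $|z-z'|\le\rho$, then $K(z,t+\rho)\subset K(z',t)$.
\item Let $t>0$. A closed set that is disjoint from $K(z,t)$ is disjoint from $K(z,t-\de)$ for all small $\de>0$.
\item If $t>0$ and no point of $K(z,t)$ has distance exactly $t$ from $z$, then $K(z,t')=K(z,t)$ for all $t'$ close to $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. Part (ii) holds because the compact sets $K(z,t-\de)$ decrease to $K(z,t)$. In (iii), the set $K(z,t)$ misses the closed ball of radius $t$. By compactness it misses a larger ball, and by (ii) the set $K(z,t-\de)$ misses the closed ball of radius $t$. Both sets are forward invariant, so the claim follows.
\end{proof}

Let $D\subset\Z^d$ be a complete set of residues modulo $A\Z^d$. When $T(x)=bx$ we take $D=\{0,\dots,b-1\}^d$. Let $\si$ be the shift on $D^\N$, and write $[u]$ for the cylinder of a word $u$. Put
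\[
\pi(x):=\sum_{j\ge1}A^{-j}x_j\in\R^d,\qquad k(u_1\dots u_n):=\sum_{j=1}^nA^{n-j}u_j\in\Z^d.
\]
The map $k$ sends the words of length $n$ bijectively onto a complete set of residues modulo $A^n\Z^d$. It follows that $\pi\bmod\Z^d$ is a factor map onto $(\T^d,T)$ which carries the uniform Bernoulli measure to Lebesgue measure. This map is boundedly finite-to-one, since $k(x_1\dots x_n)$ lies in the bounded set $A^n\pi(x)-\pi(D^\N)$. Hence it preserves the entropy of subshifts.

Fix $z$ and put $F(x):=\dist(\pi(x),z)$. There are $C_0>0$ and $0<\theta<1$ such that
\begin{equation}\label{eq:holder}
|F(x)-F(y)|\le C_0\theta^n\qquad\text{if }x_1\dots x_n=y_1\dots y_n.
\end{equation}
The \emph{symbolic survivor set} is
\[
X(t):=\{x\in D^\N:F(\si^nx)\ge t\ \ \forall n\ge0\}.
\]
Its entropy is $h(t):=h(z,t)$. Let $L_n(t)$ be the set of words of length $n$ that occur in $X(t)$, so that $h(t)=\lim_n\frac1n\log\#L_n(t)=\inf_n\frac1n\log\#L_n(t)$ when $X(t)\ne\emptyset$. Let $X_N(t)$ be the subshift of finite type consisting of the sequences all of whose subwords of length $N$ lie in $L_N(t)$. By \eqref{eq:holder},
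\begin{equation}\label{eq:sandwich}
X(t)\subset X_N(t)\subset X(t-C_0\theta^N).
\end{equation}
Finally, the \emph{rate} of a nonempty set $W$ of words of a common length $n$ is $r(W):=\frac1n\log\#W$. If $W^\N\subset X(t)$, then $h(t)\ge r(W)$.

\section{Continuity of the entropy}\label{sec:continuity}

\subsection{Critical words}

\begin{definition}
A word $u\in L_n(t)$ is \emph{critical} if $F(x)\le t$ for some $x\in[u]$. The set of critical words of length $n$ is denoted by $\Gamma_n(t)$.
\end{definition}

We will use the box theorem of Erd\H os \cite{E}: for each $m\ge2$ there is a constant $C_m$ such that, for every finite set $W$, any subset of $W^m$ with more than $C_m(\#W)^{m-2^{1-m}}$ elements contains a product of $m$ two-element sets.

\begin{proposition}\label{prop:few}
There is a constant $c=c(A)>0$ such that whenever $h(t)>0$,
\[
\limsup_{n\to\f}\frac1n\log\#\Gamma_n(t)\le(1-c)h(t).
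\]
\end{proposition}

\begin{proof}
Put $m:=d+1$. We first make a geometric observation. Let $g(y)=|y-z'|^2-t^2$ for some $z'\in\R^d$, and suppose that $|g|\le\de$ at all the points $y+\sum_{i\in I}e_i$ with $I\subset\{1,\dots,m\}$. For $i\neq j$ we have
\[
2e_i\cdot e_j=g(y+e_i+e_j)-g(y+e_i)-g(y+e_j)+g(y),
\]
so $|e_i\cdot e_j|\le2\de$. The Gram matrix of $d+1$ vectors in $\R^d$ is singular, hence not strictly diagonally dominant. Therefore
\begin{equation}\label{eq:gram}
\min_i|e_i|^2\le2d\de.
\end{equation}

Choose an integer $M\ge m$ with $\theta^M<\|A\|^{-2m}$, and let $\ell:=\lfloor n/M\rfloor$. Write each $u\in\Gamma_n(t)$ as $u=u^1\dots u^mv$, where $u^i\in L_\ell(t)$ and $v\in L_{n-m\ell}(t)$. The cylinder $[u]$ contains a point with $F\le t$ and a point with $F\ge t$, so $|F-t|\le C_0\theta^n$ on $[u]$. Fix $a\in D$. Then the point
\[
y(u):=\pi(ua^\f)=\sum_{i=1}^mA^{-i\ell}k(u^i)+A^{-m\ell}\pi(va^\f)
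\]
satisfies $\big||y(u)-z'|^2-t^2\big|\le C\theta^n$ for some $z'$ in a fixed finite subset of $z+\Z^d$.

Fix $v$ and $z'$, and consider the set of tuples $(u^1,\dots,u^m)$ that occur with them. Suppose it contains a product $\prod_i\{u^i,\tilde u^i\}$ with $u^i\ne\tilde u^i$. Then the corresponding points $y(u)$ form a parallelepiped with edges
\[
e_i=A^{-i\ell}\big(k(\tilde u^i)-k(u^i)\big),\qquad|e_i|\ge\|A\|^{-m\ell}.
\]
By \eqref{eq:gram}, $\|A\|^{-2m\ell}\le2dC\theta^{M\ell}$, which is false for large $n$. So the box theorem gives
\[
\#\Gamma_n(t)\le C'\,(\#L_\ell(t))^{m-2^{-d}}\,\#L_{n-m\ell}(t)
\]
for large $n$. This proves the proposition with $c=2^{-d}/M$.
\end{proof}

\subsection{Approximation from inside}

The next step follows the principle, developed by Buzzi \cite{B}, that a system behaves like a Markov shift when its constraints have less than full entropy.

\begin{proposition}\label{prop:loops}
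Suppose $h(t)>0$. Then there is a word $w$ with the following property. For every $\kappa>0$ there are $\de>0$ and a set $W$ of words of a common length such that $r(W)>h(t)-\kappa$ and every infinite concatenation of words from $W\cup\{w\}$ lies in $X(t+\de)$.
\end{proposition}

\begin{proof}
Write $h=h(t)$. Let $\mu$ be an ergodic measure of maximal entropy on $X(t)$, extended to two-sided sequences. By the Shannon--McMillan--Breiman theorem, almost every $x$ satisfies $\mu[x_{-\ell+1}\dots x_0]\le e^{-(1-c/2)h\ell}$ for all large $\ell$. By Proposition \ref{prop:few}, $\sum_\ell\#\Gamma_\ell(t)\,e^{-(1-c/2)h\ell}<\f$. So by the Borel--Cantelli lemma, for almost every $x$ only finitely many of the words $x_{-\ell+1}\dots x_0$ are critical. Hence there are $M\in\N$ and a word $u$ of length $M$ such that
\[
G:=\{x:\ x_{-M+1}\dots x_0=u,\ \ x_{-\ell+1}\dots x_0\in L_\ell(t)\setminus\Gamma_\ell(t)\ \ \forall\ell\ge M\}
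\]
has positive measure.

Call a word $v$ of length $n\ge M$ a \emph{loop} if $v=x_1\dots x_n$ for some $x\in G\cap\si^{-n}G$. A loop $v$ ends with $u$, and $F>t$ on the cylinder of every suffix of $uv$ of length at least $M$.

Let $v_1,v_2,\dots$ be loops, and consider a shift of $v_1v_2\dots$ that starts inside $v_i$. If at least $M$ letters of $v_i$ remain, it begins with a suffix of $uv_i$ of length at least $M$. Otherwise the remaining letters form a suffix of $u$, and it begins with a suffix of $uv_{i+1}$ of length at least $M$. If the loops come from a finite set, only finitely many such suffixes occur. By compactness of their cylinders, all the concatenations then lie in $X(t+\de)$ for some $\de>0$.

By the ergodic theorem, $\mu(G\cap\si^{-n}G)\ge\mu(G)^2/2$ for infinitely many $n$. For large $n$, the points $x$ with $\mu[x_1\dots x_n]>e^{-(h-\kappa/2)n}$ have measure less than $\mu(G)^2/4$. So for infinitely many $n$ there are at least $\frac14\mu(G)^2e^{(h-\kappa/2)n}$ loops of length $n$. Let $w$ be any one loop, and let $W$ be the set of loops of a sufficiently large such length.
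\end{proof}

\begin{proof}[Proof of Theorem \ref{main:continuity}]
(i) By Lemma \ref{lem:basic} (i) it is enough to fix $z$ and prove that the non-increasing function $h(t)$ is continuous. Right continuity is trivial if $h(t)=0$, and follows from Proposition \ref{prop:loops} otherwise. For each $N$, compactness gives $L_N(t-\de)=L_N(t)$ for small $\de>0$. Since $h$ is the infimum of $\frac1N\log\#L_N$, it is also left continuous.

(ii) Let $S_n:=\{x:F(\si^jx)\ge t\text{ for }0\le j<n\}$. We estimate its Bernoulli measure, recalling that $\#D=|\det A|$. Take $W$ and $\de$ from Proposition \ref{prop:loops}, and $N$ with $C_0\theta^N\le\de$. Every cylinder of length $n+N$ that meets $W^\N$ lies in $S_n$. So the measure of $S_n$ is at least a constant times $e^{nr(W)}|\det A|^{-n}$.

Conversely, for each $N$ there is by compactness an $N'$ such that every $x\in S_{N'}$ begins with a word of $L_N(t)$. Hence $S_n$ is covered by $O\big((\#L_N(t))^{n/N}\big)$ cylinders of length $n$. Now let $\kappa\to0$ in the first estimate and $N\to\f$ in the second.
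\end{proof}

\section{The critical value}\label{sec:critical}

From now on $T(x)=bx$. Let $\wK(z,t)\subset\R^d$ be the preimage of $K(z,t)$. It is closed, $\Z^d$-periodic and invariant under multiplication by $b$.

By Theorem \ref{main:continuity}, the survivor set has small dimension near the critical value. For most centers the distance function is then injective on it, in a quantitative way. A similar use of small dimension is made in \cite{M20}.

\subsection{Generic centers}

\begin{lemma}\label{lem:generic}
Let $Z\subset\R^d$ be the preimage of a closed $T$-invariant set of dimension less than $\ep$. Then every $z$ outside a set of Hausdorff dimension at most $d-1+6\ep$ satisfies the following.
\begin{enumerate}[{\rm(a)}]
\item For each bounded subset of $Z$ there is $c>0$ such that $\big||x-z|-|y-z|\big|\ge c|x-y|^{3/2}$ for all $x,y$ in this subset.
\item $(p-z)\cdot(y-q)\ne0$ for all $p,q\in\Q^d$ and $y\in Z\setminus\{q\}$.
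\end{enumerate}
\end{lemma}

\begin{proof}
By countable stability we may keep $x,y,z$ in a fixed closed ball. In this ball $Z$ has a $\de$-net with $O(\de^{-\ep})$ points for each $\de>0$. Put
\[
g(x,y,z):=|x-z|^2-|y-z|^2=(x-y)\cdot(x+y-2z).
\]
Let $E_j$ be the set of $z$ for which there are $x,y\in Z$ with $2^{-j}\le|x-y|\le2^{1-j}$ and $|g(x,y,z)|\le2^{-3j/2}$. Moving $x,y$ to nearby points $x',y'$ of a $2^{-3j/2}$-net changes $g$ by $O(2^{-3j/2})$, and $|x'-y'|\ge2^{-j-1}$ for large $j$. So $z$ lies within $O(2^{-j/2})$ of the bisector of $x'$ and $y'$. Thus $E_j$ is covered by $O(2^{3\ep j+(d-1)j/2})$ balls of radius $2^{-j/2}$, and $\dim_H\limsup_jE_j\le d-1+6\ep$.

Similarly, for each $i\in\N$, the union of the bisectors of all pairs in $Z$ at distance at least $1/i$ is covered by $O(\de^{-2\ep-(d-1)})$ balls of radius $\de$. So the union of all bisectors has dimension at most $d-1+2\ep$.

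If $z$ lies in neither of these two sets, then $|g(x,y,z)|\ge c|x-y|^{3/2}$ holds for close pairs by the definition of $E_j$, and for the remaining pairs by compactness. This gives (a).

For fixed $p$, $q$ and $i$, the hyperplanes $\{z:(p-z)\cdot(y-q)=0\}$ with $y\in Z$ and $|y-q|\ge1/i$ are covered by $O(\de^{-\ep-(d-1)})$ balls of radius $\de$. This gives (b).
\end{proof}

\begin{definition}
A center $z$ is \emph{generic} if (a) and (b) hold for some set $Z=\wK(z_0,t_0)$ that contains $\wK(z,\tau(z)-\rho)$ for some $\rho>0$.
\end{definition}

\begin{lemma}\label{lem:nongeneric}
The non-generic centers form a set of Hausdorff dimension at most $d-1$.
\end{lemma}

\begin{proof}
Let $\ep>0$ and $z\in\R^d$. By Theorem \ref{main:continuity} there is $\rho\in(0,\tau(z)/3)$ with $\eta(z,\tau(z)-3\rho)<\ep$. By Lemma \ref{lem:basic} (i) there are $z_0\in\Q^d$ and $t_0\in\Q$ with
\[
\wK(z,\tau(z)-\rho)\subset\wK(z_0,t_0)\subset\wK(z,\tau(z)-3\rho).
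\]
So every non-generic center is exceptional, in the sense of Lemma \ref{lem:generic}, for one of countably many sets of dimension less than $\ep$. Let $\ep\to0$.
\end{proof}

\subsection{The point of contact}

Fix a generic center $z$ and a corresponding set $Z$. Write $\tau=\tau(z)$ and $\wK=\wK(z,\tau)$. Since $\eta(z,t)>0=\eta(z,\tau)$ for $t<\tau$, Lemma \ref{lem:basic} (iii) provides a point $p\in\wK$ with $|p-z|=\tau$. By (a), $p$ is the only point of $Z$ on this sphere. For $x\in\wK$ put
\[
m(x):=|x-z|-\tau\ge0,\qquad\nu(x):=\frac{x-z}{|x-z|},
\]
and let $\nu:=\nu(p)$. By (a) there is $c>0$ such that
\begin{equation}\label{eq:margin}
m(x)\ge c|x-p|^{3/2}\qquad\text{for all }x\in\wK\text{ with }m(x)\le1.
\end{equation}

Call a vector $J\in\R^d$ \emph{safe} if $\nu(x)\cdot J\ge-m(x)$ for all $x\in\wK$. The next lemma replaces the lexicographic monotonicity used in dimension one.

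\begin{lemma}\label{lem:safe}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Every sufficiently short vector $J$ with $\nu\cdot J\ge\frac c2|J|^{3/2}$ is safe.
\item Let $x_0,x_1,\ldots\in K(z,\tau)$ satisfy $x_{n+1}=Tx_n+J_{n+1}$, where $(J_n)$ is a bounded sequence of safe vectors. Then the points $y_n:=x_n+\sum_{j\ge1}b^{-j}J_{n+j}$ form a $T$-orbit in $K(z,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The required inequality is trivial if $m(x)\ge|J|$. Otherwise \eqref{eq:margin} gives $|x-p|\le(|J|/c)^{2/3}$. Since $|\nu(x)-\nu|\le2|x-p|/\tau$, we obtain
\[
\nu(x)\cdot J\ge\tfrac c2|J|^{3/2}-C|J|^{5/3}\ge0
\]
when $J$ is short enough, with $C$ independent of $x$ and $J$.

(ii) Clearly $Ty_n=y_{n+1}$. Let $x\in\wK$ be any lift of $x_n$. By convexity of the norm,
\[
\Big|x+\sum_jb^{-j}J_{n+j}-z\Big|\ge|x-z|+\sum_jb^{-j}\,\nu(x)\cdot J_{n+j}\ge|x-z|-m(x)=\tau.
\]
So $\dist(y_n,z)\ge\tau$ for all $n$.
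\end{proof}

\begin{proposition}\label{prop:rational}
The point $p$ is rational.
\end{proposition}

\begin{proof}
Suppose not. Then its image $\bar p\in\T^d$ is not eventually periodic.

We first show that $\bar p$ is recurrent. Otherwise the closure of $\{T^n\bar p:n\ge1\}$ does not contain $\bar p$, and so it contains no point at distance $\tau$ from $z$. Then $T\bar p\in K(z,\tau+\de)$ for some $\de>0$. By \eqref{eq:sandwich}, for large $N$ a coding of $T\bar p$ lies in $X_N(\tau+\de)\subset X(\tau)$. This is a subshift of finite type with zero entropy, so all its sequences are eventually periodic, a contradiction.

Hence there are $n_1<n_2<\cdots$ and distinct lifts $p_j\in\wK$ of $T^{n_j}\bar p$ with $p_j\to p$ and $p_j\neq p$. Put $e=p_i-p$. We have
\[
\tau^2+2\tau\,\nu\cdot e+|e|^2=|p_i-z|^2\ge\tau^2+2\tau\,m(p_i).
\]
So by \eqref{eq:margin}, $\nu\cdot e\ge c|e|^{3/2}-|e|^2/(2\tau)>\frac c2|e|^{3/2}$ for large $i$. Fix two large indices $i<i'$. By Lemma \ref{lem:safe} (i), the vectors $J:=p_i-p_j$ and $J':=p_{i'}-p_j$ are safe for all sufficiently large $j$.

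Now construct sequences $(x_n)$ as follows. Start at $T^{n_i}\bar p$ and follow the orbit of $\bar p$. Whenever the next point would be $T^{n_j}\bar p$, add either $J$ or $J'$, arriving at $T^{n_i}\bar p$ or $T^{n_{i'}}\bar p$, and continue from there. By Lemma \ref{lem:safe} (ii), each sequence of choices gives an orbit $(y_n)$ in $K(z,\tau)$.

Consecutive choices are made at least $n_j-n_{i'}$ and at most $n_j$ steps apart. So immediately after a choice, $\dist(x_n,y_n)=O(b^{-(n_j-n_{i'})})$. For large $j$ this is less than a quarter of $\de:=\dist(T^{n_i}\bar p,T^{n_{i'}}\bar p)$. Hence the $2^k$ ways of making the first $k$ choices give orbits that are pairwise $\de/2$-separated at some time up to $kn_j$. Therefore $h(z,\tau)\ge(\log2)/n_j>0$, contradicting the definition of $\tau$.
\end{proof}

\begin{proposition}\label{prop:stable}
We have $\tau(z')=|z'-p|$ for all $z'$ close to $z$.
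\end{proposition}

\begin{proof}
By Proposition \ref{prop:rational}, the points $b^np$ are congruent modulo $\Z^d$ to the members of a finite set $P\subset\Q^d$. The set
\[
Y:=\{y-q:\ y\in Z,\ q\in P,\ 1/b\le|y-q|\le1\}
\]
is compact, and by (b) it contains no vector orthogonal to $\nu$. If $x\in Z$ and $0<|x-p|\le1$, then $b^n(x-p)\in Y$ for some $n\ge0$. So there is $c'>0$ with
\begin{equation}\label{eq:cone}
|\nu\cdot(x-p)|\ge c'|x-p|\qquad\text{for all }x\in Z\text{ with }|x-p|\le1.
\end{equation}

Put $t':=|z'-p|$. Then $|x-z'|^2-t'^2=2(p-z')\cdot(x-p)+|x-p|^2$. By \eqref{eq:cone}, if $x\in Z$ is close to $p$ and $z'$ is close to $z$, this has the sign of $\nu\cdot(x-p)$, which does not depend on $z'$. The rest of $Z$ stays at a positive distance from the sphere $|x-z|=\tau$. So for $z'$ close to $z$, the open balls $B(z',t')$ and $B(z,\tau)$ have the same intersection with $Z$.

For such $z'$ we also have $\wK(z',t')\subset\wK(z,\tau-\rho)\subset Z$, by Lemma \ref{lem:basic} (i). Since $Z$ is periodic and invariant, it follows that $K(z',t')=K(z,\tau)$. In particular $\tau(z')\le t'$.

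Let $t<t'$. The closed ball with center $z'$ and radius $t$ is disjoint from $K(z,\tau)$. By Lemma \ref{lem:basic} (ii) it is disjoint from $K(z,\tau-\de)$ for some $\de>0$. Thus $K(z,\tau-\de)\subset K(z',t)$, and $\eta(z',t)>0$. Hence $\tau(z')=t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:critical}]
Let $O$ be the set of centers having a neighborhood on which $\tau=|\cdot-p|$ for some $p\in\Q^d$. This set is open. It contains all generic centers by Propositions \ref{prop:rational} and \ref{prop:stable}, so $\dim_H(\R^d\setminus O)\le d-1$ by Lemma \ref{lem:nongeneric}. On $O$ the point $p=z-\tau(z)\nabla\tau(z)$ is locally constant, hence constant on each component. Since $\tau$ is bounded, the components are bounded. The boundary of a nonempty bounded open set projects onto a subset of $\R^{d-1}$ with nonempty interior, so $\dim_H(\R^d\setminus O)\ge d-1$.
\end{proof}

\section{Distance sets of self-similar sets}\label{sec:distance}

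For an integer $Q\ge2$ and a set $E\subset\{0,\dots,Q-1\}^d$ with $\#E\ge2$, let $\mu_{E,Q}$ be the law of $\sum_{j\ge1}a_jQ^{-j}$, where the digits $a_j$ are independent and uniform in $E$. Let $C_{E,Q}\subset[0,1]^d$ be its support. For a measure $\mu$ on $\R^d$, write $P_\nu\mu$ for its image under $x\mapsto\nu\cdot x$.

\begin{proposition}\label{prop:distance}
Let $C=C_{E,B}$ and $s=\log\#E/\log B$. For every $\omega\in\R^d$, the set $\{|x-\omega|:x\in C\}$ has Hausdorff dimension at least $\min\{1,s\}$. If $s>1$, it has positive Lebesgue measure.
\end{proposition}

Results of the first kind are known in many cases \cite{HS,O,Ba}. We include a proof, since we need every pin $\omega$ in every dimension, and the same construction is used for the second assertion. Throughout this section $C$ and $\omega$ are fixed, and $V$ is the linear span of $E-E$.

\subsection{A good direction}

The first lemma is a special case of the absolute decay studied in \cite{KLW}.

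\begin{lemma}\label{lem:decay}
For each measure $\mu=\mu_{E_0,Q}$ there are $C_1,\gamma>0$ such that $P_e\mu(I)\le C_1|I|^\gamma$ for all intervals $I$ and all unit vectors $e$ in the span of $E_0-E_0$.
\end{lemma}

\begin{proof}
By compactness, the convex hull of $e\cdot C_{E_0,Q}$ has length at least some $\ell>0$ independent of $e$. Let $a$ and $a'$ be digits that maximize and minimize the inner product with $e$. The cylinders of $aa$ and $a'a'$ project to opposite ends of this hull, at distance at least $\ell/2$ from each other. So if $|I|<Q^{-2j}\ell/2$, then for each $i\le j$ every cylinder of level $2i$ has a subcylinder of level $2i+2$ whose projection misses $I$. Hence $P_e\mu(I)\le(1-(\#E_0)^{-2})^{j+1}$.
\end{proof}

Apply Lemma \ref{lem:decay} to $\mu_{E,B}$. For $k\in V\cap\Z^d\setminus\{0\}$, the set of $x$ with $|k\cdot(x-\omega)|\le|k|^{-\kappa}$ has measure $O(|k|^{-\gamma\kappa})$, and the set with $k\cdot(x-\omega)=0$ is null. Take $\kappa>d/\gamma$. By the Borel--Cantelli lemma there are $x^*\in C$ and $c>0$ such that $\nu^*:=x^*-\omega$ satisfies
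\begin{equation}\label{eq:dioph}
|\nu^*\cdot k|\ge c|k|^{-\kappa}\qquad\text{for all }k\in V\cap\Z^d\setminus\{0\}.
\end{equation}

We use Hochman's theorem \cite[Corollary 1.2]{H} in the following form. Consider $n_0$ maps $x\mapsto(x+\lambda_i)/Q$ of the line. Suppose there is $\rho>0$ such that, for every $n$, the images of $0$ under the $n_0^n$ compositions of length $n$ are pairwise at least $\rho^n$ apart. Then the attractor has Hausdorff dimension $\min\{1,\log n_0/\log Q\}$. Passing from this to a separated subsystem is a device from \cite{PS}.

\begin{lemma}\label{lem:subsystem}
Let $E_1\subset\{0,\dots,Q-1\}^d$ satisfy $E_1-E_1\subset V$, and let $0<\alpha<\min\{1,\log\#E_1/\log Q\}$. Then there are $m\in\N$, a digit set $E'$ in base $Q^m$ and a neighborhood $\mathcal U$ of $\nu^*$ such that $C_{E',Q^m}\subset C_{E_1,Q}$, $\#E'\ge Q^{\alpha m}$, and
\begin{equation}\label{eq:separated}
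|\nu\cdot(y-y')|\ge Q^{-mj}
\end{equation}
whenever $\nu\in\mathcal U$ and the digits of $y,y'\in C_{E',Q^m}$ first differ in place $j$. Consequently $P_\nu\mu_{E',Q^m}(I)=O(|I|^\alpha)$, uniformly for $\nu\in\mathcal U$ and intervals $I$.
\end{lemma}

\begin{proof}
Distinct words of length $n$ over $E_1$ give distinct vectors $\sum_ia_iQ^{n-i}$, and their differences lie in $V\cap\Z^d$ and have length at most $\sqrt d\,Q^n$. So by \eqref{eq:dioph} Hochman's theorem applies to $\nu^*\cdot C_{E_1,Q}$, and this set has dimension greater than $\alpha$. Hence for large $m$ there is a set $E'$ of at least $Q^{\alpha m}$ vectors $\sum_{i=1}^ma_iQ^{m-i}$, with $a_i\in E_1$, whose inner products with $\nu^*$ are pairwise at least $\sqrt d\,|\nu^*|+2$ apart.

If $y,y'$ first differ in place $j$, with digits $k,k'$, then $y-y'=Q^{-mj}(k-k'+e)$ with $|e|\le\sqrt d$. This gives \eqref{eq:separated} for $\nu$ close to $\nu^*$. An interval shorter than $Q^{-mj}$ then meets the projection of at most one cylinder of level $j$, and that cylinder has mass at most $Q^{-\alpha mj}$.
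\end{proof}

Given a convex neighborhood $\mathcal U$ of $\nu^*$, let $x_L$ be the sum of the first $L$ terms in the expansion of $x^*$, and put
\begin{equation}\label{eq:g}
\nu(y):=x_L+B^{-L}y-\omega,\qquad g(y):=\tfrac12B^L|\nu(y)|^2.
\end{equation}
We choose $L$ so large that $\nu(y)\in\mathcal U$ for all $y\in[0,1]^d$. Since $x_L+B^{-L}C\subset C$, it is enough to prove Proposition \ref{prop:distance} for the set $g(C)$.

\begin{proof}[Proof of the first assertion of Proposition \ref{prop:distance}]
Let $0<\alpha<\min\{1,s\}$, and apply Lemma \ref{lem:subsystem} with $E_1=E$ and $Q=B$. We have
\[
g(y)-g(y')=\nu\big(\tfrac{y+y'}2\big)\cdot(y-y').
\]
So by \eqref{eq:separated}, the image of $\mu_{E',B^m}$ under $g$ gives mass $O(|I|^\alpha)$ to each interval $I$. Thus $\dim_Hg(C)\ge\alpha$.
\end{proof}

\subsection{Positive measure}

Assume now that $s>1$. Following an idea of Shmerkin \cite{S}, we use a convolution of two measures: one whose projections have almost full dimension, and one whose projections have Fourier decay.

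Since $s\le\dim V$, there are $a_0,a_1,a_2\in E$ such that $v_1:=a_1-a_0$ and $v_2:=a_2-a_0$ are linearly independent. Choose $q$ with $s(q-1)/q>1$, and put
\[
Q:=B^q,\qquad E_1:=\Big\{\sum_{i=1}^{q-1}a'_iB^{q-i}:a'_i\in E\Big\},\qquad E_2:=\{a_0,a_1,a_2\}.
\]
Then $C_{E_1,Q}+C_{E_2,Q}\subset C$ and $\log\#E_1/\log Q>1$. Let $\mu_2:=\mu_{E_2,Q}$, and from now on let $\gamma$ be the exponent that Lemma \ref{lem:decay} gives for $\mu_2$. By \eqref{eq:dioph}, $\nu^*\cdot v_2\ne0$. Put $\Lambda:=1+|\nu^*\cdot v_1|/|\nu^*\cdot v_2|$.

The next lemma is the Erd\H os--Kahane argument (cf.~\cite{PSS}).

\begin{lemma}\label{lem:EK}
There are $c_0>0$ and sets $\Omega_N\subset\R$, each a union of $O(Q^{\gamma N/2})$ intervals of length $O(Q^{-N})$, with the following property. If
\[
Q^N\le|\xi\cdot v_2|<Q^{N+1}\quad\text{and}\quad\frac{\xi\cdot v_1}{\xi\cdot v_2}\in[-\Lambda,\Lambda]\setminus\Omega_N,
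\]
then $|\widehat{\mu_2}(\xi)|\le Q^{-c_0N}$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the distance to $\Z$, and fix a small $\ep>0$. Call a real number $\zeta$ with $|\zeta|\le\Lambda Q^{N+1}$ \emph{poor} if $\|\zeta Q^{-j}\|\ge1/(Q+1)$ for fewer than $\ep N$ indices $j\in\{1,\dots,N\}$. Let $K_j$ be an integer nearest to $\zeta Q^{-j}$. Then
\[
|K_{j-1}-QK_j|\le\|\zeta Q^{1-j}\|+Q\|\zeta Q^{-j}\|\le Q.
\]
If $\zeta$ is poor, the left side vanishes for all but at most $2\ep N+1$ indices $j\in\{1,\dots,N\}$. There are $O(1)$ possibilities for $K_N$. So for poor $\zeta$ the integer $K_0$ takes
\[
O\Big(\sum_{i\le2\ep N+1}\binom Ni(2Q)^i\Big)=O(Q^{\gamma N/4})
\]
values, provided $\ep$ is small enough.

If $\xi\cdot v_1$ and $\xi\cdot v_2$ are both poor, their quotient is within $O(Q^{-N})$ of a quotient of two such integers. Let $\Omega_N$ be the union of the resulting intervals. If one of the two is not poor, then at least $\ep N$ factors of
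\[
|\widehat{\mu_2}(\xi)|=\prod_{j\ge1}\tfrac13\big|1+e^{2\pi i\,\xi\cdot v_1Q^{-j}}+e^{2\pi i\,\xi\cdot v_2Q^{-j}}\big|
\]
are at most $\frac13\big(1+2\cos\frac\pi{Q+1}\big)<1$.
\end{proof}

\begin{proof}[Proof of the second assertion of Proposition \ref{prop:distance}]
Choose $\alpha\in(0,1)$ with $1-\alpha<c_0/2$, and apply Lemma \ref{lem:subsystem} to $E_1$. Shrink $\mathcal U$ to a ball on which $|\nu\cdot v_2|$ is bounded away from zero and $|\nu\cdot v_1|\le\Lambda|\nu\cdot v_2|$. Define $\nu(y)$ and $g$ by \eqref{eq:g}. Put
\[
\mu_1:=\mu_{E',Q^m},\qquad\mu:=\mu_1*\mu_2,\qquad\rho:=Q^{-m}.
\]
Then $\mu$ is supported in $C$. Let $Y$ have law $\mu$, and let $\lambda$ be the law of $g(Y)$. We will show that $\lambda$ is absolutely continuous.

Take $\varphi\in C_c^\f(\R)$ with $\int\varphi=1$, write $\varphi_\de(x)=\de^{-1}\varphi(x/\de)$, and put $\psi:=\varphi-\varphi_{1/2}$. It suffices to prove
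\begin{equation}\label{eq:goal}
\|\psi_\de*\lambda\|_1=O(\de^{c_1})\qquad\text{for some }c_1>0,
\end{equation}
because then $\varphi_{2^{-j}}*\lambda$ converges in $L^1$. Implied constants below do not depend on $\de$.

\emph{Step 1: linearization.} Given a small $\de$, choose $n$ with $\rho^n\asymp\de^{2/3}$ and put $r:=\de\rho^{-n}$. Then $r\asymp\de^{1/3}$ and $\rho^n\asymp r^2$. Splitting the digit expansions, we write $Y=U+\rho^nY'$, where $U\in[0,1]^d$ and $Y'$ is independent of $U$ with law $\mu$. Then
\[
g(Y)=g(U)+\rho^n\,\nu(U)\cdot Y'+O(\rho^{2n}).
\]
Translating $\psi_\de$ by $O(\rho^{2n})$ changes it by $O(\rho^{2n}/\de)=O(r)$ in $L^1$. Conditioning on $U$ and rescaling, we obtain
\begin{equation}\label{eq:linearize}
\|\psi_\de*\lambda\|_1\le\mathbb E\,\|\psi_r*P_{\nu(U)}\mu\|_1+O(r).
\end{equation}

\emph{Step 2: most directions are good.} Put $R(y):=(\nu(y)\cdot v_1)/(\nu(y)\cdot v_2)$. If $R(Y)$ lies in an interval $I$ with midpoint $R_0\in[-\Lambda,\Lambda]$, then $\nu(Y)\cdot(v_1-R_0v_2)=O(|I|)$. This confines $Y$ to a slab of width $O(|I|)$ whose normal lies in the span of $v_1,v_2$. By Lemma \ref{lem:decay} for the factor $\mu_2$, this event has probability $O(|I|^\gamma)$. Also $R(U)=R(Y)+O(r^2)$. Hence, as long as $Q^N=O(r^{-2})$,
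\[
\mathbb P\big(R(U)\in\Omega_N\big)=O(Q^{\gamma N/2}Q^{-\gamma N})=O(Q^{-\gamma N/2}).
\]
For real $\xi$ we have $|\xi\,\nu(U)\cdot v_2|\asymp|\xi|$. Summing over the relevant $N$ and using Lemma \ref{lem:EK}, we find that with probability $1-O(r^{\gamma/4})$,
\begin{equation}\label{eq:good}
|\widehat{\mu_2}(\xi\,\nu(U))|=O(r^{c_0/2})\qquad\text{for all }r^{-1/2}\le|\xi|\le r^{-2}.
\end{equation}

\emph{Step 3: the $L^2$ estimate.} Let $\nu=\nu(U)$ satisfy \eqref{eq:good}. By Plancherel's theorem,
\[
\|\psi_r*P_\nu\mu\|_2^2=\int|\widehat\psi(r\xi)|^2\,|\widehat{\mu_1}(\xi\nu)|^2\,|\widehat{\mu_2}(\xi\nu)|^2\,d\xi.
\]
Since $\widehat\psi(\xi)=O(\min\{|\xi|,|\xi|^{-2}\})$, the ranges $|\xi|<r^{-1/2}$ and $|\xi|>r^{-2}$ contribute $O(r^{1/2})$. By Lemma \ref{lem:subsystem},
\[
\|\psi_r*P_\nu\mu_1\|_2^2\le\|\psi_r*P_\nu\mu_1\|_\f\,\|\psi\|_1=O(r^{\alpha-1}).
\]
So the remaining range contributes $O(r^{c_0+\alpha-1})=O(r^{c_0/2})$. The function $\psi_r*P_\nu\mu$ is supported in an interval of bounded length, so its $L^1$ norm is $O(r^{1/4}+r^{c_0/4})$. When \eqref{eq:good} fails, this norm is at most $\|\psi\|_1$. Substituting in \eqref{eq:linearize} gives \eqref{eq:goal}.
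\end{proof}

\section{The bifurcation set}\label{sec:bifurcation}

Fix $z$, and write $\BB=\BB_z$ and $\eta(t)=\eta(z,t)$. To show that a radius lies in $\BB$, we must attach an orbit touching the hole to a part of the survivor set that carries the full entropy. We first find an interval of radii on which one such part can be followed.

For a word $w$, let $h_w(t)$ be the supremum of $r(W)$ over all sets $W$ of words of a common length such that every infinite concatenation of words from $W\cup\{w\}$ lies in $X(t)$. Put $h_w(t)=0$ if there is no such set. Then $h_w$ is non-increasing and $h_w\le h$. By Proposition \ref{prop:loops}, for each $t$ with $h(t)>0$ there is a word $w$ with $h_w(t)=h(t)$.

\begin{lemma}\label{lem:baire}
Suppose $h$ is positive and non-constant on an open interval $I$. Then there are a word $w$ and an open interval $J\subset I$ such that $h$ is non-constant on $J$ and $h_w=h$ on $J$.
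\end{lemma}

\begin{proof}
The set $\BB\cap I$ is nonempty and locally compact, and it is covered by the countably many sets $P_w:=\{t:h_w(t)=h(t)\}$. By Baire's theorem there are a word $w$ and an open interval $I'\subset I$ meeting $\BB$ such that $P_w\cap\BB\cap I'$ is dense in $\BB\cap I'$. Since $h$ is continuous and non-constant on $I'$, there is an open interval $J\subset I'$ on which $h$ is non-constant and $\inf_Jh>\inf_{I'}h$.

Let $t\in J$, and let $\bar t$ be the largest number with $h(\bar t)=h(t)$. Then $\bar t\in I'$. Every interval $(\bar t,\bar t+\ep)$ meets $\BB$, and therefore contains a point $t'\in P_w$. So $h_w(t)\ge h_w(t')=h(t')$. Letting $\ep\to0$ gives $h_w(t)\ge h(t)$.
\end{proof}

\begin{proposition}\label{prop:embed}
Suppose $\eta$ is non-constant on an open interval $I$, and $\eta>\alpha>0$ on $I$. Then there are a set $C=C_{E,B}$ with $\log\#E/\log B>\alpha$, a point $\omega\in\R^d$ and a number $a>0$ such that
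\[
\{a|x-\omega|:x\in C\}\subset\BB\cap I.
\]
\end{proposition}

\begin{proof}
Take $w$ and $J$ from Lemma \ref{lem:baire}, and choose $s_0<s_1<s_2$ in $J$ with $h(s_1)>h(s_2)$. Since $h_w=h$ on $J$, there are sets of words $W_1,W_2$ with
\[
r(W_1)>h(s_2),\qquad r(W_2)>\alpha\log b,
\]
such that all concatenations from $W_i\cup\{w\}$ lie in $X(s_i)$ for $i=1,2$.

\emph{Step 1: orbits that touch the hole.} Since $r(W_1)>h(s_2)$, we have $W_1^\N\not\subset X(s_2)$. By \eqref{eq:holder} there are a finite concatenation $v$ of words from $W_1$, an index $i<|v|$ and a number $s_3<s_2$ such that $F(\si^i(vw^\f))<s_3$. For a large integer $L$ and $y\in W_2^\N$ put
\[
\Phi(y):=\min_{0\le i<|w^Lv|}F\big(\si^i(w^Lvw^Ly)\big).
\]
We have $w^Lvw^\f\in X(s_1)$. So by \eqref{eq:holder}, $s_0\le\Phi(y)<s_3$ for all $y$ if $L$ is large. In particular $\Phi(y)\in J$.

Now let $j\ge L$, and consider the shifts of $w^jvw^Ly$. Those starting in the first $j-L$ copies of $w$ are close to shifts of $w^\f\in X(s_2)$, so they have $F>s_3$ if $L$ is large. Those starting after $v$ have $F\ge s_2$. Hence
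\begin{equation}\label{eq:legal}
w^jvw^Ly\in X(\Phi(y))\qquad\text{for all }j\ge L.
\end{equation}

\emph{Step 2: $\Phi(y)\in\BB$.} Put $t:=\Phi(y)$, and let $t'<t<t''$ with $t',t''\in J$. Choose $N$ with $C_0\theta^N<\min\{t-t',(t''-t)/2\}$. For $s\in\{t,t''\}$, let $Y(s)$ be the irreducible component of the subshift of finite type $X_N(s)$ that contains $w^\f$. Then $Y(t'')\subset Y(t)\subset X(t')$ by \eqref{eq:sandwich}.

Let $W$ be a set admitted in the definition of $h_w(t'')$. Any finite concatenation of words from $W$ may be preceded and followed by arbitrarily many copies of $w$ within $X(t'')$, so it occurs in $Y(t'')$. Therefore $Y(t'')$ has entropy at least $h_w(t'')=h(t'')$.

Let $y'$ be a prefix of $y$ of length at least $N$ consisting of whole words of $W_2$, and for large $j$ put $x:=w^jvw^Ly'w^\f$. A subword of $x$ of length $N$ that starts before $y'$ lies in $L_N(t)$ by \eqref{eq:legal}. The other subwords occur in $y'w^\f\in X(s_2)\subset X(t)$. So $x\in X_N(t)$. Since $x$ begins and ends on the cycle of $w^\f$, it lies in $Y(t)$.

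On the other hand, some shift of $x$ has $F\le t+C_0\theta^N<t''-C_0\theta^N$. So $x\notin Y(t'')$ by \eqref{eq:sandwich}. A proper subshift of an irreducible subshift of finite type has strictly smaller entropy \cite[Corollary 4.4.9]{LiM}. Hence $h(t')>h(t'')$, which proves $t\in\BB$.

\emph{Step 3: the range of $\Phi$.} The function $\Phi$ is the minimum of finitely many functions of the form $y\mapsto a|\pi(y)-\omega|$ with $a>0$, one for each position $i$ and each relevant lift of $z$. The closed sets on which these functions attain the minimum cover $W_2^\N$. So one of them contains $uW_2^\N$ for some finite concatenation $u$ of words from $W_2$. The function $y\mapsto\Phi(uy)$ on $W_2^\N$ then has the same form $a|\pi(y)-\omega|$, with new $a$ and $\omega$. Finally $\pi(W_2^\N)=C_{E,B}$, where $B=b^n$, $n$ is the length of the words in $W_2$, and $E=k(W_2)$. Here $\log\#E/\log B=r(W_2)/\log b>\alpha$.
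\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bifurcation}]
If $t\in\BB$, then by Lemma \ref{lem:basic} (iii) some point of $K(z,t)$ has distance $t$ from $z$. Thus for every $t_0\ge0$ the set $\BB\cap[t_0,\f)$ is contained in the image of $K(z,t_0)$ under the Lipschitz map $\dist(\cdot,z)$, and
\begin{equation}\label{eq:upper}
\dim_H\big(\BB\cap[t_0,\f)\big)\le\min\{1,\eta(t_0)\}.
\end{equation}

Suppose $\eta(t_1)\le1$, and let $\bar t$ be the largest number with $\eta(\bar t)=\eta(t_1)$. Then $\BB$ does not meet $(t_1,\bar t)$. For each $t_0>\bar t$ we have $\eta(t_0)<1$, so $\BB\cap[t_0,\f)$ is a null set by \eqref{eq:upper}. Hence $\BB\cap[t_1,t_2]$ is a null set.

For the lower bounds, let $0<\alpha<\eta(t_1)$. By continuity there is $t^*\in(t_1,t_2)$ with $\eta(t_1)>\eta(t^*)>\alpha$. Propositions \ref{prop:embed} and \ref{prop:distance}, applied with $I=(t_1,t^*)$, give
\[
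\dim_H\big(\BB\cap[t_1,t_2]\big)\ge\min\{1,\alpha\}.
\]
Letting $\alpha\to\eta(t_1)$ and using \eqref{eq:upper} proves the dimension formula. If $\eta(t_1)>1$, we may take $\alpha=1$, and the same two propositions show that $\BB\cap[t_1,t_2]$ has positive Lebesgue measure.
\end{proof}

\end{document}
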